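\documentclass[conference]{IEEEtran}
\usepackage{amsfonts}
\usepackage{amsmath}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}

\begin{document}

\title{The Bethe Free Energy of LDPC Codes via the Three Circles Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Macris and Vuffray proved that the Bethe free energy is asymptotically exact for regular low-density parity-check codes of odd variable degree on a very noisy binary symmetric channel. We give a short proof which uses no polymer expansion, no expander estimate and no local tree structure. A first moment computation bounds the whole loop series from above, for real and complex beliefs alike. Hadamard's three circles theorem then supplies the lower bound. The error improves to $O(\ln n/n)$ and is controlled for all channel outputs simultaneously.
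\end{abstract}

\section{Introduction}

The free energy of a large graphical model is usually out of reach, and in practice it is replaced by the Bethe free energy of a fixed point of Belief Propagation (BP). The loop series of Chertkov and Chernyak \cite{CC} gives an exact expression for the error: the ratio of the true and Bethe partition functions is a sum over subgraphs without dangling edges. When all terms are nonnegative, this ratio is at least one. Sudderth, Wainwright and Willsky \cite{SWW} exploited this for a class of attractive models. Vuffray and Misiakiewicz \cite{VM} combined it with a first moment bound for low-density parity-check (LDPC) codes at low noise.

At high noise the terms have both signs, and one must rule out that they nearly cancel. Macris and Vuffray achieved this in \cite{MV}, with details in \cite{MV2}, and we know of no other proof of their result. They cut loops into connected polymers and treat small and large ones separately. Small polymers go into a cluster expansion, which converges because the graph is an expander, and whose sum is small because the graph is locally a tree. Large polymers are counted, degree profile by degree profile, with McKay's subgraph estimates.

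In this note we show that an {\it upper} bound on the loop series is enough. We join the BP beliefs to the uniform beliefs by a complex line, on which the series is a rational function. At the uniform beliefs its value is at least one, because a code has at least its design rate. Suppose it were very small at the BP beliefs. Then it would be very small on a circle of radius $1/n$ around them, and since it is bounded on a large circle, the three circles theorem would make it small at the uniform beliefs too. The upper bound itself is a generating function computation which reduces to the inequality of arithmetic and geometric means. Apart from Hadamard's theorem, the proof quotes only the classical fact that the configuration model is simple with probability bounded away from zero.

Several ingredients are borrowed. We derive the loop series from the reparametrization identity of \cite{WJW}, as is done in \cite{SWW}. Bounding loop weights by functions of the degrees and averaging over the graph is the approach of \cite{MV} to large polymers, and the way we count is standard for weight enumerators \cite{RU}. The use of three circles to bound an analytic function from below is familiar from \cite{BE}. For random partition functions, moment bounds at complex parameters have been combined with Jensen's formula to exclude zeros \cite{EM}, \cite{BHLLR}, and then with Harnack's inequality to obtain lower bounds \cite{HLMM}. What we add is the line of beliefs, and the observation that on this line no zero-free region is needed.

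\section{Preliminaries}

The setting is that of \cite{MV}. Throughout, $l$ and $r$ are fixed integers with
\begin{equation}\label{degrees}
3\leq l<r,\qquad l \text{ odd}.
\end{equation}
The Tanner graph $\Gamma$ has a set $V$ of $n$ variable nodes of degree $l$, a set $C$ of $m=nl/r$ check nodes of degree $r$, and a set $E$ of $N=nl=mr$ edges. It is uniformly distributed on the set $\mathcal{B}(l,r,n)$ of such graphs without double edges, which we assume nonempty. We write $\mathbb{E}_\Gamma$ for the expectation, and $\partial i$, $\partial a$ for the neighborhoods of $i\in V$, $a\in C$. Unless stated otherwise, constants depend only on $l$ and $r$.

Bits are written as spins $\sigma_i=\pm1$. Let $\mathcal{S}_a$ be the set of $s\in\{\pm1\}^{\partial a}$ with $\prod_i s_i=1$. The code $\mathcal{X}$ consists of the $\sigma\in\{\pm1\}^V$ with $\sigma_{\partial a}\in\mathcal{S}_a$ for all $a$. It is cut out by $m$ linear equations over $\mathbb{F}_2$, so
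\begin{equation}\label{rate}
|\mathcal{X}|\geq 2^{n-m}.
\end{equation}
For real fields $\underline h=(h_i)_{i\in V}$ the partition function is
\begin{equation}
Z=\sum_{\sigma\in\mathcal{X}}\exp\Bigl(\sum_{i\in V}h_i\sigma_i\Bigr).
\end{equation}
An output of the binary symmetric channel with flip probability $p\leq\frac12$ corresponds to $h_i=\pm h$, where $h=\frac12\ln\frac{1-p}{p}$. High noise means small $h$.

\section{The Bethe Approximation}

The BP equations for real messages $\eta_{i\to a}$, $\widehat\eta_{a\to i}$ are
\begin{equation}\label{bp}
\begin{aligned}
\eta_{i\to a}&=h_i+\sum_{a'\in\partial i\setminus a}\widehat\eta_{a'\to i},\\
\tanh\widehat\eta_{a\to i}&=\prod_{j\in\partial a\setminus i}\tanh\eta_{j\to a}.
\end{aligned}
\end{equation}
The Bethe free energy of a solution is defined by
\begin{equation}\label{bethe}
nf_{\mathrm{Bethe}}=\sum_{a\in C}F_a+\sum_{i\in V}F_i-\sum_{(i,a)\in E}F_{ia},
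\end{equation}
where, with $\theta_i=h_i+\sum_{a\in\partial i}\widehat\eta_{a\to i}$,
\begin{align*}
e^{F_a}&=\frac12\Bigl(1+\prod_{i\in\partial a}\tanh\eta_{i\to a}\Bigr)\prod_{i\in\partial a}2\cosh\eta_{i\to a},\\
e^{F_i}&=2\cosh\theta_i,\qquad
e^{F_{ia}}=2\cosh(\eta_{i\to a}+\widehat\eta_{a\to i}).
\end{align*}
We call $(\underline h,\underline\eta,\underline{\widehat\eta})$ a {\it $\delta$-solution} if \eqref{bp} holds and $|\eta_{i\to a}|\leq\delta$ on every edge. Then also $|\widehat\eta_{a\to i}|\leq\delta$. The {\it high-noise solutions} of \cite{MV} satisfy $|\eta_{i\to a}|\leq h+O(h^{r-1})$. They are therefore $\delta$-solutions as soon as $h$ is below some $h_0>0$ which does not depend on $n$.

\begin{theorem}\label{main}
Assume \eqref{degrees}. There is $\delta>0$, independent of $n$, such that
\begin{equation}\label{result}
\mathbb{E}_\Gamma\Bigl[\sup\Bigl|\frac1n\ln Z-f_{\mathrm{Bethe}}\Bigr|\Bigr]=O\Bigl(\frac{\ln n}{n}\Bigr),
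\end{equation}
where the supremum runs over all $\delta$-solutions on $\Gamma$, fields included.
\end{theorem}

\begin{remark}
Theorem 1 of \cite{MV} has the supremum over $\underline h$ outside the expectation, and the error $O(n^{-(l(1-\kappa)-1)})$ with $1-\frac{2(r-1)}{lr}<\kappa<1-\frac1l$. The exponent $l(1-\kappa)-1$ is less than $1-2/r$, so \eqref{result} implies that theorem for every admissible $\kappa$. As in \cite{MV}, an average over the channel output turns \eqref{result} into a statement on the conditional entropy per bit, which equals $n^{-1}\mathbb{E}_{\underline h}[\ln Z]-(1-2p)h$.
\end{remark}

\begin{remark}
The standing assumption of \cite{MV} is $l<r$, although the theorem is printed there with $l\leq r$. Equality must be excluded. Indeed, let $l=r$ and $h_i=h>0$ for all $i$. The high-noise solution with constant messages has $f_{\mathrm{Bethe}}=(1-l/r)\ln2+O(h^2)=O(h^2)$, whereas the codeword with all spins $+1$ alone gives $n^{-1}\ln Z\geq h$.
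\end{remark}

\section{Loop Corrections for Complex Beliefs}

By {\it beliefs} we mean a family $b$ of functions $b_i:\{\pm1\}\to\mathbb{C}$ and $b_a:\mathcal{S}_a\to\mathbb{C}$ such that
\begin{equation}\label{consistent}
b_i(1)+b_i(-1)=1,\qquad
\sum_{s\in\mathcal{S}_a:\,s_i=\pm1}b_a(s)=b_i(\pm1)
\end{equation}
for all $(i,a)\in E$. If no $b_i$ takes the value zero, we put
\begin{equation}\label{L}
L(b)=\sum_{\sigma\in\mathcal{X}}\ \prod_{a\in C}b_a(\sigma_{\partial a})\prod_{i\in V}b_i(\sigma_i)^{1-l}.
\end{equation}

Two examples matter. The {\it uniform beliefs} are $u_i=1/2$ and $u_a=2^{1-r}$. By \eqref{rate},
\begin{equation}\label{Lu}
L(u)=|\mathcal{X}|\,2^{m-n}\geq1.
\end{equation}
The {\it BP beliefs} of a solution of \eqref{bp} are the probability distributions
\begin{equation}\label{bpbeliefs}
b_i(\sigma_i)=e^{\theta_i\sigma_i-F_i},\qquad
b_a(s)=e^{\sum_{i\in\partial a}\eta_{i\to a}s_i-F_a}.
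\end{equation}
They satisfy \eqref{consistent}. Indeed $\theta_i=\eta_{i\to a}+\widehat\eta_{a\to i}$, and by \eqref{bp} the marginal of $s_i$ under $b_a$ is proportional to $e^{\eta_{i\to a}s_i}(1+s_i\tanh\widehat\eta_{a\to i})$, hence to $e^{\theta_is_i}$. Moreover $F_{ia}=F_i$ and $\sum_{a\in\partial i}\eta_{i\to a}+(1-l)\theta_i=h_i$. Substituting \eqref{bpbeliefs} in \eqref{L} thus gives
\begin{equation}\label{Lb}
L(b)=Z\,e^{-nf_{\mathrm{Bethe}}}.
\end{equation}

We say that beliefs are {\it $\rho$-flat} if all values of all ratios $b_i/u_i$ and $b_a/u_a$ lie within distance $\rho$ of $1$. The BP beliefs of a $\delta$-solution are $(e^{2r\delta}-1)$-flat, because $|\theta_i|\leq2\delta$ and $|\sum_i\eta_{i\to a}s_i|\leq r\delta$.

For $g\subset E$, let $d_i(g)$ and $d_a(g)$ count the edges of $g$ at $i$ and at $a$. Given $\epsilon\geq0$, set $v_0=w_0=1$, $v_1=w_1=0$, and for $d\geq2$
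\[
v_d=\mathbb{I}(d\text{ even})+\epsilon,\qquad w_d=\mathbb{I}(d=r)+\epsilon.
\]
Define
\[
\overline K(g)=\prod_{i\in V}v_{d_i(g)}\prod_{a\in C}w_{d_a(g)},\qquad
M_k=\sum_{|g|=k}\overline K(g),
\]
and $M=\sum_{k=0}^NM_k$. These numbers depend only on $\Gamma$ and $\epsilon$, and $M\geq M_0=1$. Only {\it generalized loops}, the sets $g$ with no node of degree one, contribute to them.

\begin{lemma}\label{loop}
For every $\epsilon>0$ there is $\rho\in(0,\frac12]$, depending only on $\epsilon,l,r$, such that all $\rho$-flat beliefs satisfy
\begin{equation}\label{series}
L(b)=\sum_{g\subset E}K(g),\qquad |K(g)|\leq\overline K(g),
\end{equation}
with the weights $K(g)$ of \eqref{weights}. In particular $|L(b)|\leq M$.
\end{lemma}

For BP beliefs \eqref{series} is the loop series of \cite{CC}. The Appendix gives the short derivation, which works equally well over $\mathbb{C}$.

Our argument also yields the second theorem of \cite{MV}. Fix $\lambda>0$. The partition function $Z_p$ of small polymers is the sum of $K(g)$, at the BP beliefs, over the generalized loops whose connected components all have fewer than $\lambda n$ nodes. The empty loop is included.

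\begin{theorem}\label{second}
Assume \eqref{degrees} and take $\delta$ as in Theorem \ref{main}. There is $\alpha>0$ such that, with probability $1-O(e^{-\alpha n/\log_2n})$, every $\delta$-solution has $Z_p>0$ and
\begin{equation}
\frac1n\ln Z=f_{\mathrm{Bethe}}+\frac1n\ln Z_p+O(e^{-\alpha n}).
\end{equation}
Here $\alpha$ and the implied constants may also depend on $\lambda$.
\end{theorem}

\begin{remark}
It is shown in \cite{MV} that $\ln Z_p$ has a convergent Mayer expansion. We neither use nor reprove this fact.
\end{remark}

\section{Lower Bound on the Loop Series}

The following estimate holds for every graph in $\mathcal{B}(l,r,n)$.

\begin{lemma}\label{circles}
Let $\epsilon$ and $\rho$ be as in Lemma \ref{loop}. If the beliefs $b$ are real and $\rho/3$-flat, then
\begin{equation}\label{twosided}
4^{-l}M^{-\log_2n}\leq L(b)\leq M.
\end{equation}
\end{lemma}

\begin{IEEEproof}
The upper bound is part of Lemma \ref{loop}. For $z\in\mathbb{C}$ put
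\[
b^z=b+z(u-b),\qquad \Phi(z)=L(b^z).
\]
The conditions \eqref{consistent} are affine, so $b^z$ is again a family of beliefs. Let $\Phi^*(R)$ be the maximum of $|\Phi|$ on the circle $|z|=R$.

{\it Outer circle.} Since $b^z-u=(1-z)(b-u)$, the beliefs $b^z$ are $\rho$-flat for $|z|\leq2$. Hence the rational function $\Phi$ has no pole in this closed disc, and $\Phi^*(2)\leq M$ by Lemma \ref{loop}.

{\it Middle circle.} By \eqref{Lu}, $\Phi^*(1)\geq\Phi(1)=L(u)\geq1$.

{\it Inner circle.} Value by value we have $b>0$ and $|u-b|\leq b$, so $|b^z/b-1|\leq1/n$ when $|z|=1/n$. All terms of the sum \eqref{L} for $L(b)$ are positive. Comparing them one by one with those for $L(b^z)$, and using $m\leq n$ and $n\geq2$, we get
\[
\Phi^*(1/n)\leq\Bigl(1+\frac1n\Bigr)^{m}\Bigl(1-\frac1n\Bigr)^{-(l-1)n}L(b)\leq4^lL(b).
\]

Hadamard's three circles theorem states that, for a function holomorphic on a closed annulus, $\ln\Phi^*(R)$ is convex in $\ln R$. For the radii $1/n$, $1$, $2$ this reads
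\[
\Phi^*(1)^{1+\log_2n}\leq\Phi^*(1/n)\,\Phi^*(2)^{\log_2n}.
\]
Therefore $1\leq4^lL(b)M^{\log_2n}$.
\end{IEEEproof}

\section{First Moment Estimate on Graphs}

\begin{lemma}\label{moment}
Assume \eqref{degrees}. There are $\epsilon,c>0$ such that $\mathbb{E}_\Gamma[M_k]=O(ke^{-ck})$, uniformly in $n$ and $1\leq k\leq N$. In particular $\mathbb{E}_\Gamma[M]=O(1)$.
\end{lemma}

\begin{IEEEproof}
In the configuration model, the $N$ half-edges at variable nodes are matched uniformly at random with the $N$ half-edges at check nodes. Conditioned on having no double edge, the graph is uniform on $\mathcal{B}(l,r,n)$, and the probability of this event tends to $e^{-(l-1)(r-1)/2}>0$ \cite{BBK}. Since $M_k\geq0$, it suffices to bound its expectation $\mathbb{E}[M_k]$ in this model.

Given $k$ half-edges on each side, the two sets are matched onto each other with probability $1/\binom Nk$. Hence $\mathbb{E}[M_k]=A_kB_k/\binom Nk$, where $A_k$ is the coefficient of $x_0^{N-k}x_1^k$ in $P^n$, $B_k$ is that of $y_0^{N-k}y_1^k$ in $Q^m$, and
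\[
P=\sum_{d=0}^l\binom ldv_dx_0^{l-d}x_1^d,\quad
Q=\sum_{d=0}^r\binom rdw_dy_0^{r-d}y_1^d.
\]
Let $t=k/N$. The binomial law with parameters $N,t$ has mean and mode $k$. By Markov's inequality it gives mass at least $1/2$ to $\{0,\dots,2k-1\}$, so $\binom Nkt^k(1-t)^{N-k}\geq1/(4k)$. For any nonnegative numbers with
\begin{equation}\label{constraint}
x_0y_0=1-t,\qquad x_1y_1=t,
\end{equation}
we have $A_kB_kt^k(1-t)^{N-k}\leq P^nQ^m$, and thus
\[
\mathbb{E}[M_k]\leq4k\,\bigl(P^{1/l}Q^{1/r}\bigr)^N.
\]
It remains to satisfy \eqref{constraint} together with $P^{1/l}Q^{1/r}\leq e^{-ct}$, for every $t\in(0,1]$.

{\it Small $t$.} Take $x_0=1-t$, $y_0=1$, $x_1=\sqrt{t/l}$ and $y_1=\sqrt{lt}$. Recall that $v_1=w_1=0$. Uniformly in $\epsilon\leq1/(2lr)$,
\begin{align*}
P&=1-lt+\tfrac{(1+\epsilon)(l-1)}{2}\,t+O(t^{3/2})\\
&\leq1-lt/2+O(t^{3/2}),\\
Q&=1+\tbinom r2\epsilon lt+O(t^{3/2})\leq1+rt/4+O(t^{3/2}).
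\end{align*}
So there is $t_0\in(0,1)$, independent of $\epsilon$, such that $P^{1/l}Q^{1/r}\leq e^{-t/8}$ for $t\leq t_0$.

{\it Large $t$.} For $t\in[t_0,1]$ write $\pi_0=1-t$, $\pi_1=t$, and take $x_j=\pi_j^{1-1/r}$, $y_j=\pi_j^{1/r}$. Suppose first that $\epsilon=0$. Then $Q=\pi_0+\pi_1=1$ and
\[
P=\sum_{\omega}\prod_{j=1}^l\pi_{\omega_j}^{1-1/r},
\]
where $\omega$ runs over the words of even weight in $\{0,1\}^l$. If $t=1$ then $P=0$, because $l$ is odd. If $t<1$, then $l<r$ and the inequality of arithmetic and geometric means give
\[
P<\sum_\omega\prod_{j=1}^l\Bigl(\prod_{j'\neq j}\pi_{\omega_{j'}}\Bigr)^{1/l}
\leq\frac1l\sum_{j=1}^l\sum_\omega\prod_{j'\neq j}\pi_{\omega_{j'}}=1.
\]
The last equality holds because erasing one coordinate maps the even words bijectively onto $\{0,1\}^{l-1}$. (This is a case of Young's convolution inequality.) Thus $P^{1/l}Q^{1/r}<1$ on the compact interval $[t_0,1]$ when $\epsilon=0$. By continuity in $(t,\epsilon)$, there are $0<\epsilon\leq1/(2lr)$ and $0<c\leq1/8$ such that $P^{1/l}Q^{1/r}\leq e^{-c}\leq e^{-ct}$ on this interval.
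\end{IEEEproof}

\section{Proof of Theorems \ref{main} and \ref{second}}

Take $\epsilon$ and $c$ from Lemma \ref{moment}, then $\rho$ from Lemma \ref{loop}, and define $\delta$ by $e^{2r\delta}-1=\rho/3$. Lemma \ref{circles} applies to the BP beliefs $b$ of every $\delta$-solution, so by \eqref{Lb}
\begin{equation}
|\ln Z-nf_{\mathrm{Bethe}}|\leq l\ln4+(\log_2n)\ln M.
\end{equation}
The right hand side depends only on $\Gamma$, and $\mathbb{E}_\Gamma[\ln M]\leq\ln\mathbb{E}_\Gamma[M]=O(1)$. This proves Theorem \ref{main}.

For Theorem \ref{second}, note that a generalized loop has at least as many edges as nodes. By Lemma \ref{loop},
\[
|L(b)-Z_p|\leq M':=\sum_{k\geq\lambda n}M_k.
\]
Put $\alpha=c\lambda/4$. Lemma \ref{moment} gives $\mathbb{E}_\Gamma[M']=O(e^{-3\alpha n})$. By Markov's inequality, outside an event of probability $O(e^{-\alpha n/\log_2n})$ we have both $M'\leq e^{-2\alpha n}$ and $M\leq e^{\alpha n/\log_2n}$. Then \eqref{twosided} gives $L(b)\geq4^{-l}e^{-\alpha n}$, whence $|Z_p/L(b)-1|\leq4^le^{-\alpha n}$. For large $n$ we may take logarithms, and \eqref{Lb} completes the proof.

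\section{Appendix}

\begin{IEEEproof}[Proof of Lemma \ref{loop}]
Write $b_i(\sigma)=(1+\mu_i\sigma)/2$, so that $|\mu_i|\leq\rho\leq\frac12$. Let $\phi_i(\sigma)=(\sigma-\mu_i)/\sqrt{1-\mu_i^2}$, with the principal square root. Checking the cases $\sigma'=\pm\sigma$ shows that
\begin{equation}\label{edge}
\frac{\mathbb{I}(\sigma=\sigma')}{b_i(\sigma)}=1+\phi_i(\sigma)\phi_i(\sigma').
\end{equation}
Give each check node its own configuration $s^a\in\mathcal{S}_a$, and let $\sigma$ run over all of $\{\pm1\}^V$. Then \eqref{L} becomes
\[
L(b)=\sum_{\sigma,(s^a)}\prod_ib_i(\sigma_i)\prod_ab_a(s^a)\prod_{(i,a)\in E}\frac{\mathbb{I}(\sigma_i=s^a_i)}{b_i(\sigma_i)}.
\]
Insert \eqref{edge} and expand the product over edges. The sums over spins factorize, and we obtain $L(b)=\sum_{g\subset E}K(g)$ with
\begin{equation}\label{weights}
\begin{aligned}
K(g)&=\prod_{i\in V}K_i\prod_{a\in C}K_a,\\
K_i&=\sum_{\sigma=\pm1}b_i(\sigma)\phi_i(\sigma)^{d_i(g)},\\
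K_a&=\sum_{s\in\mathcal{S}_a}b_a(s)\prod_{i:\,(i,a)\in g}\phi_i(s_i).
\end{aligned}
\end{equation}
By \eqref{consistent}, a node of degree zero in $g$ contributes exactly $1$, and a node of degree one contributes exactly $0$. At $b=u$ we have $\phi_i(\sigma)=\sigma$, so
\[
K_i=\mathbb{I}(d_i(g)\text{ even}),\qquad K_a=\mathbb{I}(d_a(g)\in\{0,r\}).
\]
Each factor $K_i$ or $K_a$ is a continuous function of the beliefs at one node and its neighbors, and these functions belong to a finite list which depends only on $l$ and $r$. Hence, for $\rho$ small enough in terms of $\epsilon,l,r$, every factor is within $\epsilon$ of its value at $u$. This gives $|K_i|\leq v_{d_i(g)}$ and $|K_a|\leq w_{d_a(g)}$.
\end{IEEEproof}

\begin{thebibliography}{99}

\bibitem{CC} M. Chertkov and V. Y. Chernyak, ``Loop series for discrete statistical models on graphs,'' {\it J. Stat. Mech.}, P06009, 2006.

\bibitem{SWW} E. B. Sudderth, M. J. Wainwright and A. S. Willsky, ``Loop series and Bethe variational bounds in attractive graphical models,'' {\it Adv. Neural Inf. Process. Syst.} 20, pp. 1425--1432, 2007.

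\bibitem{VM} M. Vuffray and T. Misiakiewicz, ``Concentration to zero bit-error probability for regular LDPC codes on the binary symmetric channel: proof by loop calculus,'' arXiv:1509.05477, 2015.

\bibitem{MV} N. Macris and M. Vuffray, ``Beyond the Bethe free energy of LDPC codes via polymer expansions,'' arXiv:1202.2774, 2012.

\bibitem{MV2} N. Macris and M. Vuffray, ``The Bethe free energy allows to compute the conditional entropy of graphical code instances. A proof from the polymer expansion,'' arXiv:1310.1294, 2013.

\bibitem{WJW} M. J. Wainwright, T. Jaakkola and A. S. Willsky, ``Tree-based reparameterization for approximate inference on loopy graphs,'' {\it Adv. Neural Inf. Process. Syst.} 14, 2001.

\bibitem{RU} T. Richardson and R. Urbanke, {\it Modern Coding Theory}, Cambridge University Press, 2008.

\bibitem{BE} P. Borwein and T. Erd\'elyi, ``Littlewood-type problems on subarcs of the unit circle,'' {\it Indiana Univ. Math. J.}, vol. 46, pp. 1323--1346, 1997.

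\bibitem{EM} L. Eldar and S. Mehraban, ``Approximating the permanent of a random matrix with vanishing mean,'' {\it Proc. IEEE FOCS}, 2018.

\bibitem{BHLLR} F. Bencs, B. Huang, D. Z. Lee, K. Liu and G. Regts, ``On zeros and algorithms for disordered systems,'' Part I, arXiv:2507.15616, 2025; Part II, arXiv:2610.40598, 2026.

\bibitem{HLMM} A. Harbuzova, S. Lepsveridze, M. Majid and A. Moitra, ``Color coding for the Sherrington--Kirkpatrick model,'' arXiv:2610.10443, 2026.

\bibitem{BBK} A. B\'ek\'essy, P. B\'ek\'essy and J. Koml\'os, ``Asymptotic enumeration of regular matrices,'' {\it Studia Sci. Math. Hungar.}, vol. 7, pp. 343--353, 1972.

\end{thebibliography}

\end{document}
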